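\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\End}{{\rm End}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{Gauging quantum states with general matrix product operator symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A global symmetry is gauged by enlarging the system until the symmetry can act independently at every site. For symmetries given by matrix product operators (MPOs), the known procedures need either operators that are unitary on the whole chain, or tensors that obey extra local identities such as the zipper condition. Here we remove both requirements. We assume only that a family of normal MPOs represents a finite group or a fusion ring, with the adjoint representing the inverse or the dual. We prove that a local regrouping of the sites then turns the MPO tensors into unitaries that satisfy the zipper condition exactly and form a unitary fusion category. For groups we deduce that a subgroup can be gauged if and only if its anomaly vanishes. If it vanishes, we obtain explicit commuting unitary Gauss operators and a gauging map that is proportional to an isometry on symmetric states. If it does not, no gauge fields and no Gauss operators of finite range will do. For non-invertible MPO symmetries, every Q-system of the category can be gauged.
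\end{abstract}

\maketitle

\section{Introduction}

Gauge theories describe both the fundamental interactions and many phases of quantum matter, and the usual way to obtain one is to make a global symmetry local. Haegeman \emph{et al.}\ showed that this can be done directly on quantum states, with no reference to a Hamiltonian \cite{Haegeman}. Their map applies to on-site symmetries, which are tensor products of single-site unitaries.

Many symmetries of one-dimensional systems are not on-site. The boundaries of two-dimensional topological phases carry symmetries given by matrix product operators (MPOs), which may act only on a constrained subspace and need not be invertible \cite{CLW,Bultinck}. A group $G$ acting in this way has an anomaly in $H^3(G,U(1))$ \cite{CLW,ElseNayak}, which is expected to be the precise obstruction to gauging.

Garre-Rubio and Kull extended the gauging of states to non-anomalous MPO representations of finite groups \cite{GK}. They make three assumptions on the local tensors: the \emph{zipper condition}, the existence of a unit vector for the fusion tensors, and the existence of matrices that reverse a virtual line. For anomalous MPOs they show where their construction breaks down. Later work has followed two routes. One starts from MPOs or defects that already carry the data of a fusion category, and gauges a Frobenius algebra in it \cite{VDC,SSY}. The other treats matrix product unitaries (MPUs), which preserve locality on a full tensor product space \cite{MPU}. Anomaly-free MPU groups can be gauged \cite{Seifnashri,FBC} and made on-site with ancillas \cite{SS,Bols}, while an anomaly obstructs gauging \cite{Seifnashri,KX}.

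Neither route covers a general MPO symmetry. The zipper condition is a postulate in the theory of MPO algebras \cite{Bultinck}. It holds for tensors built from categories, weak Hopf algebras or bi-unitary connections \cite{Lootens,MolnarWHA,Kawahigashi}, but it does not follow from the multiplication rules. It already fails for the injective tensors of the Levin--Gu $\mathbb Z_2$ symmetry, which led Liu \emph{et al.}\ to describe general MPO symmetries by pre-bialgebras \cite{Liu}. They also related that example to a weak Hopf symmetry by a quantum channel. Inamura has proposed weaker local conditions for non-invertible MPOs on tensor product spaces, and left open whether suitable fusion tensors always exist \cite{Inamura}.

In this manuscript we show that, for symmetries closed under the adjoint, no local identity has to be assumed. The zipper condition can fail only because the chain has been cut into sites at the wrong places. The operators that stacks of MPOs leave behind at a cut form a finite-dimensional algebra, and moving the cut past this algebra makes all the MPO tensors unitary (Theorem~\ref{thm:nf}). The zipper condition, the unit and the duals then follow. With this normal form we prove that a subgroup of an MPO group symmetry can be gauged exactly when its anomaly vanishes (Theorem~\ref{thm:main}). The normal form also extends the categorical gauging of Ref.~\cite{VDC} to MPOs of which only the multiplication rules are known (Theorem~\ref{thm:cat}).

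Section~\ref{sec:bg} fixes what we mean by gauging and by an MPO symmetry. In Section~\ref{sec:gauging} we state the normal form and use it to gauge states and operators. Section~\ref{sec:nogo} proves that anomalous groups cannot be gauged, and Section~\ref{sec:out} concludes. The normal form is proved in Appendix~\ref{app:nf}, and non-invertible symmetries are gauged in Appendix~\ref{app:cat}.

\section{Background: gauging and tensor networks}\label{sec:bg}

\subsection{Gauging quantum states}

To gauge $U_g=u_g^{\otimes L}$ one places $\mathbb C[G]$ on each edge, in the state $\ket e$. The Gauss operator $\hat u^{[i]}_g=R_g\otimes u_g\otimes L_g$ acts on site $i$ and, through the right and left regular representations, on the adjacent edges \cite{Haegeman}.

We keep only the essential features of this construction. Let $U_h$ be a unitary representation of a finite group $H$ on the range of a projector $U_e$, given for every chain length. We call it \emph{gaugeable} if the following holds on all long chains whose length is a multiple of some fixed number. One can attach finite-dimensional ancillas in a product state $\ket 0$ and find unitary representations $\hat u^{[i]}$ of $H$, each supported within a fixed distance of site $i$, such that
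\begin{equation}\label{eq:def}
[\hat u^{[i]}_g,\hat u^{[j]}_h]=0\quad(i\neq j),\qquad
\prod_i\hat u^{[i]}_h\,\ket\psi\ket0=U_h\ket\psi\ket0\quad\text{for }\psi\in\Ran U_e .
\end{equation}
The projectors $\cP_i=|H|^{-1}\sum_h\hat u_h^{[i]}$ then commute. The gauging map $\cG\ket\psi=\prod_i\cP_i\ket\psi\ket0$ satisfies $\hat u^{[i]}_h\cG=\cG=\cG U_h$.

The definition is deliberately weak, which makes the impossibility result stronger. A useful gauging should also lose no information about symmetric states and should map local symmetric operators to local gauge-invariant ones. Our construction does both.

\subsection{Matrix product operators}

A tensor is an operator $X=\sum_{ij}X^{ij}\otimes\ket i\bra j$ on $V\otimes\cH$, where $V$ is the virtual space and $\cH$ the space of one site, both of finite dimension. We call the matrices $X^s$, $s=(i,j)$, its \emph{letters} and their products $X^w$ its \emph{words}. The open and periodic MPOs are
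\[
X_{[m,n]}=X_n\cdots X_{m+1}X_m,\qquad X_{[n]}=X_{[1,n]},\qquad O_X=\tr_V X_{[L]},
\]
where $X_i$ acts on $V$ and site $i$. The virtual leg thus enters on the left of an interval and leaves on its right.

The stacked tensor $(XY)^{ik}=\sum_jX^{ij}\otimes Y^{jk}$ generates $O_XO_Y$, and $\bar X^{ij}=\overline{X^{ji}}$ generates $O_X^\dagger$. An \emph{intertwiner} from $X$ to $Y$ is a map $t$ with $tX^s=Y^st$ for all $s$. We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms.

In a suitable basis the letters are block triangular, with diagonal entries that are irreducible or zero. We call the nonzero ones the \emph{constituents} of $X$. A tensor is \emph{normal} if its words of length $n$ span $\End(V)$ for all large $n$, and \emph{injective} if they do so for $n=1$. We use three standard facts \cite{Review}.
\begin{itemize}
\item[(F1)] If $O_X=O_Y$ for all $L$, then $X$ and $Y$ have the same constituents up to similarity, with the same multiplicities.
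\item[(F2)] For normal $X$, the map $\rho\mapsto\sum_sX^s\rho X^{s\dagger}$ has a simple eigenvalue $\lambda_X>0$ with positive definite left and right eigenvectors. Its other eigenvalues are smaller in modulus, so $\|O_X\|_2^2/\lambda_X^L\to1$. If $Y$ is normal and not similar to a multiple of $X$, then $\sum_s\overline{X^s}\otimes Y^s$ has spectral radius below $\sqrt{\lambda_X\lambda_Y}$.
\item[(F3)] For normal $X$ and large $n$, the operators $\bra\beta X_{[n]}\ket\alpha$, with $\alpha,\beta$ in a basis of $V$, are linearly independent. A linear map on the operators of $n$ sites can therefore replace $X_{[n]}$ inside $O_X$ by any tensor with the same virtual space. In particular it can cut the MPO open.
\end{itemize}

\subsection{Matrix product operator symmetries}

A fusion ring has a finite basis $a,b,\dots$, structure constants $N_{ab}^c\in\mathbb Z_{\ge0}$, a unit $e$ and a duality $a\mapsto\bar a$ with $N_{ab}^e=\delta_{b,\bar a}$ \cite{EGNO}. An \emph{MPO symmetry} is a family of normal tensors $T_a$, no two of them similar up to a scalar, whose operators $O_a=O_{T_a}$ satisfy
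\begin{equation}\label{eq:sym}
O_aO_b=\sum_cN_{ab}^c\,O_c,\qquad O_a^\dagger=O_{\bar a}\qquad\text{for all }L .
\end{equation}
This is our only hypothesis. The operator $O_e$ is an orthogonal projector and need not be the identity.

For a group we write $U_g$ for $O_g$, and Eq.~\eqref{eq:sym} says that $U$ is a unitary representation on $\Ran U_e$. The condition that the tensors be distinct is then harmless. If $T_g$ is similar to $\zeta T_h$, then $U_{h^{-1}g}=\zeta^LU_e$ and so $\zeta^{|G|}=1$. After blocking $|G|$ sites, $U$ factors through a quotient group whose tensors are distinct, and the formulas below pull back to $G$.

The zipper condition of Ref.~\cite{GK} asks in addition that $(T_gT_h)^s=\iota\,T_{gh}^s\,\pi$ for some matrices with $\pi\iota=1$. We do not assume it.

\section{Gauging non-anomalous MPO symmetries}\label{sec:gauging}

\subsection{MPO properties}

The normal form lives on a space of paths. Given a finite set $M$ of labels, a \emph{graded space} is a finite-dimensional Hilbert space $E=\bigoplus_{x,y\in M}E_{xy}$. Its dimension matrix is $\ul E=(\dim E_{xy})$. Graded spaces are multiplied by matching labels,
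\[
(E\bt F)_{xz}=\bigoplus_yE_{xy}\otimes F_{yz},
\]
and the unit $\mathbf 1$ has $\mathbf 1_{xy}=\delta_{xy}\mathbb C$. For a graded site $K$, the vectors of $K^{\bt n}\subset K^{\otimes n}$ are called paths, and $\cK_L=\bigoplus_x(K^{\bt L})_{xx}$ is the space of closed paths.

A \emph{graded tensor} is a grading-preserving map
\[
X:V\bt K\to K\bt V ,
\]
extended by zero to $V\otimes K$. Each of its letters maps a single component $V_{xx'}$ into a single component $V_{yy'}$. A stack of graded tensors is graded on $V_X\bt V_Y$, and we discard the rest of $V_X\otimes V_Y$, where it vanishes. The \emph{trivial tensor} is the identity map $\mathbf 1\bt K\to K\bt\mathbf 1$. It generates the projector onto $\cK_L$, and it is normal exactly when $\ul K$ is primitive.

A \emph{regrouping} consists of a block size $b_0$ and isometric inclusions
\begin{equation}\label{eq:regroup}
\bigoplus_{x\in M}\cH^l_x\otimes\cH^r_x\subset\cH^{\otimes b_0},\qquad K_{xy}\subset\cH_x^r\otimes\cH_y^l .
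\end{equation}
A new site $K$ joins the right half of one block to the left half of the next. This identifies $\cK_L$ with a subspace of the original chain of $b_0L$ sites.

\begin{theorem}[Normal form]\label{thm:nf}
For every MPO symmetry there are a regrouping with $\ul K$ primitive and normal graded tensors $S_a:W_a\bt K\to K\bt W_a$ with the following properties.
\begin{enumerate}
\item On $b_0L$ sites, $\Ran O_e=\cK_L$ and $O_a=O_{S_a}$.
\item Every $S_a$ is unitary, and $S_e$ is the trivial tensor.
\item There is a unitary, grading-preserving intertwiner from $S_aS_b$ to $\bigoplus_cS_c^{\oplus N_{ab}^c}$.
\item The direct sums of the $S_a$, with stacking and intertwiners, form a unitary fusion category $\mathcal C$.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:nf}. Item 3 is the zipper condition with unitary fusion tensors. Tensors of this kind are the bi-unitary connections of Ref.~\cite{Kawahigashi} and underlie the MPOs of anyon chains \cite{Lootens}. The theorem says that, up to regrouping, there are no other MPO symmetries.

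Now let the symmetry be a group $G$. Since $\ul W_g\ul W_h=\ul W_{gh}$ and $\ul W_e=1$, these nonnegative integer matrices are permutations. So $G$ acts on $M$, and $W_g$ has an orthonormal basis $\ket{g;x}\in(W_g)_{gx,x}$. The tensor has the form $S_g(\ket{g;x}\otimes\xi)=u_g\xi\otimes\ket{g;y}$ for $\xi\in K_{xy}$, where $u_g$ is a unitary on $K$ that maps $K_{xy}$ onto $K_{gx,gy}$. The fusion tensors are phases,
\[
m_{g,h}\big(\ket{g;hx}\otimes\ket{h;x}\big)=f_{g,h}(x)\ket{gh;x},\qquad f_{e,g}=f_{g,e}=1 .
\]
Theorem~\ref{thm:nf} now reads
\begin{equation}\label{eq:group}
U_g=u_g^{\otimes L}\ \text{ on }\cK_L,\qquad
u_gu_h=f_{g,h}(x)\overline{f_{g,h}(y)}\;u_{gh}\ \text{ on }K_{xy}.
\end{equation}
By Schur's lemma the two ways of fusing three lines differ by a constant:
\begin{equation}\label{eq:cocycle}
f_{g,h}(kx)\,f_{gh,k}(x)=\omega(g,h,k)\,f_{g,hk}(x)\,f_{h,k}(x).
\end{equation}
The class of $\omega$ in $H^3(G,U(1))$ is the anomaly. It is the usual associator of the fusion tensors \cite{CLW,GK}, evaluated at the new cuts.

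\subsection{Gauging procedure}

\begin{theorem}\label{thm:main}
Let $U$ be an MPO symmetry of a finite group $G$. A subgroup $H$ is gaugeable if and only if $\omega$ restricts to a coboundary on $H$. In that case the Gauss operators can be chosen to act on two neighboring blocks, and on a chain of $L$ blocks
\begin{equation}\label{eq:iso}
\cG^\dagger\cG=|H|^{-L}\sum_{h\in H}U_h .
\end{equation}
Moreover, there is a locality-preserving $*$-homomorphism $\Gamma$, defined on the local operators that commute with all $U_h$, such that $[\Gamma[O],\hat u^{[i]}_h]=0$ and $\Gamma[O]\,\cG=\cG\,O$.
\end{theorem}

The group $G$ may be anomalous and $H$ need not be normal. We give the construction here and prove necessity in Section~\ref{sec:nogo}.

Rescale the $f_{g,h}$ by constant phases so that $\omega=1$ on $H$. At every cut insert the gauge space $A=\bigoplus_{h\in H}W_h$. The enlarged chain consists of the closed paths in $(A\bt K)^{\bt L}$. We embed $\cK_L$ in it by the isometry $J$ that inserts $\ket{e;x}$ at a cut with label $x$. On $A\bt K\bt A$ define $\hat u_g=R_g\otimes u_g\otimes L_g$, where
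\begin{equation}\label{eq:gauss}
R_g\ket{h;x}=\overline{f_{hg^{-1},g}(x)}\,\ket{hg^{-1};gx},\qquad
L_g\ket{k;z}=f_{g,k}(z)\,\ket{gk;z}.
\end{equation}
As in Ref.~\cite{GK}, this operator splits a $g$ line off the left gauge field, moves it through the site and fuses it into the right gauge field. It is unitary and preserves the two outer labels $hx$ and $z$.

Let us check the group law on $\ket{h;x}\otimes\xi\otimes\ket{k;z}$, where $\xi\in K_{xy}$ and $y=kz$. Equation~\eqref{eq:cocycle} for $(h(gg')^{-1},g,g')$ at $x$ and for $(g,g',k)$ at $z$ gives
\[
R_gR_{g'}\ket{h;x}=\overline{f_{g,g'}(x)}\,R_{gg'}\ket{h;x},\qquad
L_gL_{g'}\ket{k;z}=f_{g,g'}(y)\,L_{gg'}\ket{k;z}.
\]
These phases cancel the one in Eq.~\eqref{eq:group}, so $\hat u_g\hat u_{g'}=\hat u_{gg'}$.

Neighboring Gauss operators share one gauge space. On $\ket{kg';z}$, the products $R_{g'}L_g$ and $L_gR_{g'}$ both give $\ket{gk;g'z}$, with the respective phases
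\[
f_{g,kg'}(z)\,\overline{f_{gk,g'}(z)}\qquad\text{and}\qquad\overline{f_{k,g'}(z)}\,f_{g,k}(g'z).
\]
They agree by Eq.~\eqref{eq:cocycle}, so the Gauss operators commute.

Next, $R_gL_g\ket{e;x}=\ket{e;gx}$, and hence $\prod_i\hat u^{[i]}_gJ=JU_g$. A product $\prod_i\hat u^{[i]}_{g_i}$ takes the trivial gauge field to the configuration $g_ig_{i+1}^{-1}$. Only constant sequences $g_i$ therefore contribute to $\cG^\dagger\cG=J^\dagger\prod_i\cP_i\,J$, which proves Eq.~\eqref{eq:iso}.

We now return to the original chain. A block with its gauge field is the space $\bigoplus_{h,x}\cH^l_{hx}\otimes\ket{h;x}\otimes\cH_x^r$. Embed it isometrically in $\cH^{\otimes b_0}\otimes\mathbb C^\kappa$, with $\kappa$ large enough, in such a way that the part $h=e$ is mapped by $\xi\mapsto\xi\otimes\ket0$. Then $\hat u^{[i]}_g$ is defined on a subspace of two neighboring blocks, and we extend it by the identity on the orthogonal complement. It preserves the outer labels and does not touch the outer half blocks, so it commutes with the projector onto the domain of each neighbor. The extended operators therefore still commute, and Eq.~\eqref{eq:def} holds.

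Finally we gauge operators. Let $O$ be local and commute with all $U_h$ on a long chain. On $\cK_L$ it acts as a grading-preserving operator on a stretch $K^{\bt n}$ that covers its support. By primitivity every path on this stretch can be closed, so $O$ commutes with $u_h^{\otimes n}$. With $S_A=\bigoplus_{h\in H}S_h$, this says
\begin{equation}\label{eq:pull}
(O\bt1)\,S_{A,[n]}=S_{A,[n]}\,(1\bt O).
\end{equation}
Let $\Theta:(A\bt K)^{\bt n}\bt A\to K^{\bt n}\bt A^{\bt(n+1)}$ be the unitary, composed of copies of $S_A$, that moves all gauge fields to the right. We define
\begin{equation}\label{eq:Gamma}
\Gamma[O]=\Theta^\dagger(O\bt1)\,\Theta .
\end{equation}
By Eq.~\eqref{eq:pull} the result does not change when the stretch is enlarged, so $\Gamma$ is a well-defined $*$-homomorphism. Since the fusion tensors are intertwiners, $\Theta\hat u^{[i]}_g\Theta^\dagger$ acts only on the factors $A$ for every $i$ in the stretch. Enlarging the stretch by one site on each side shows that $\Gamma[O]$ commutes with all Gauss operators. Since $S_e$ is trivial, $\Gamma[O]J=JO$, and so $\Gamma[O]\cG=\cG O$.

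\subsection{Examples and relation to previous gauging procedures}

For an on-site representation there is a single label and $f=1$, and Eq.~\eqref{eq:gauss} is the prescription of Ref.~\cite{Haegeman}. In general it is the operator of Ref.~\cite{GK} evaluated on the tensors $S_g$. The identities assumed there are now consequences of Theorem~\ref{thm:nf}, and so is unitarity.

The Levin--Gu symmetry $U=\prod_iCZ_{i,i+1}\prod_iZ_iX_i$ shows the effect of regrouping. Its injective tensor violates the zipper condition \cite{Liu}. Cut the chain through the qubits, so that $M=\{0,1\}$ and all the spaces $\cH^l_x$, $\cH^r_x$ and $K_{xy}$ have dimension one. Then
\[
u\ket{x,y}=(-1)^{(1-x)y}\ket{1-x,1-y},\qquad u^2\ket{x,y}=(-1)^{x+y}\ket{x,y}.
\]
For the generator $g$ of $\mathbb Z_2$ we find $f_{g,g}(x)=(-1)^x$ and $\omega(g,g,g)=-1$, so this group is not gaugeable. Since $u^4=1$, the same operator generates a representation of $\mathbb Z_4$ with $f=1$, which Eq.~\eqref{eq:gauss} gauges.

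Now multiply $U$ by the projector that forbids the patterns $010$ and $101$. The result is not an MPU. It also violates the zipper condition: the normal tensor of this diagonal projector has letters of rank two, and stacking squares their rank. Its normal form has $b_0=2$ and $M=\{0,1\}^2$, with $K_{xy}=\mathbb C$ when the four-bit string $xy$ is allowed and $K_{xy}=0$ otherwise. Here $u^2=(-1)^{x_1+y_1}$, so again $\mathbb Z_4$ is gaugeable and $\mathbb Z_2$ is not.

\section{Anomalous MPOs cannot be gauged}\label{sec:nogo}

We now prove the other half of Theorem~\ref{thm:main}. The idea is to truncate the symmetry, as Else and Nayak did \cite{ElseNayak}. Extra care is needed because Eq.~\eqref{eq:def} holds only on a subspace, which the truncated operators need not preserve.

Suppose that $H$ is gaugeable. Embed each block, with its ancillas, isometrically in the tensor product of a left and a right space, extending the inclusion $\bigoplus_x\cH^l_x\otimes\cH^r_x\subset(\bigoplus_x\cH^l_x)\otimes(\bigoplus_x\cH^r_x)$. Let each Gauss operator act as the identity whenever a block in its support lies outside the image, and multiply together the Gauss operators of each block. We obtain commuting representations on a ring of sites $\tilde K\supset K$, with $\hat u^{[i]}$ supported in $[i-\varrho,i+\varrho]$ for a fixed $\varrho\ge1$, and
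\begin{equation}\label{eq:restr}
\prod_i\hat u_h^{[i]}=u_h^{\otimes L}\quad\text{on }\cK_L .
\end{equation}
Here $u_h$ is extended by the identity to $\tilde K$. For any set $I$ of sites, $\hat U_{h,I}=\prod_{i\in I}\hat u^{[i]}_h$ is a representation of $H$. Fix a long arc $I$ with a long complement. Left and right refer to the ring cut open at a point far from $I$.

\begin{lemma}\label{lem:trunc}
Let $C\subset I$ be a long arc, and let $C'$ be $C$ with $2\varrho$ sites removed at each end. On the vectors that are paths on $C$ and arbitrary elsewhere,
\[
\hat U_{h,I}=Y^l\otimes u_h^{\otimes C'}\otimes Y^r ,
\]
where $Y^l$ and $Y^r$ act to the left and to the right of $C'$.
\end{lemma}

\begin{proof}
Let $I_0$ be the set of $i$ with $[i-\varrho,i+\varrho]\subset C$. The other Gauss operators do not touch $C'$. By Eq.~\eqref{eq:restr}, on $\cK_L$ we have $\hat U_{h,I_0}=\hat U_{h,I_0^c}^\dagger u_h^{\otimes L}=Y'\otimes u_h^{\otimes C'}$ for some $Y'$. Close each path $\xi$ on $C$ by a normalized path $\zeta$ that depends only on the end labels of $\xi$. Since $\hat U_{h,I_0}$ is supported in $C$, it maps $\xi$ to $(\bra\zeta Y'\ket\zeta\otimes u_h^{\otimes C'})\xi$. The end labels can be read outside $C'$. Hence $\hat U_{h,I}=Y\otimes u_h^{\otimes C'}$ on the stated subspace, with $Y$ acting outside $C'$.

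To factorize $Y$, split $I$ into consecutive arcs $I_1,I_2,I_3$, where $I_2$ consists of $2\varrho$ sites in the middle of $C'$. On the same subspace,
\[
\hat U_{h,I_2}^\dagger\big(Y\otimes u_h^{\otimes C'}\big)=\hat U_{h,I_1}\otimes\hat U_{h,I_3},
\]
and the right side is a product across the middle of $I_2$. By primitivity we can choose, for all labels $x,y$, a basis path $\alpha_x\otimes\gamma\otimes\delta_y$ on $C'$ from $x$ to $y$, where the fixed piece $\gamma$ covers the support of $\hat U_{h,I_2}$. Insert this path as the input on $C'$. Contract the output on $C'$ with the images of $\alpha_x$ and $\delta_y$ under $u_h$ and, in the middle, with a fixed product vector that is not orthogonal to $\hat U_{h,I_2}^\dagger(\bigotimes u_h)\gamma$. The left side becomes a nonzero multiple of $Y$, with a factor independent of $x$ and $y$. The right side becomes $Y^l_x\otimes Y^r_y$. The label $x$ can be read to the left of $C'$ and $y$ to its right, which proves the claim.
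\end{proof}

Take long arcs $I=C_0\supset C_1\supset\dots\supset C_4$, with $C_{j+1}=C_j'$. For $j\le3$, let $\mathcal X_j$ be the space of vectors on the sites to the left of $C_4$ that are paths on their part inside $C_j$. These spaces increase with $j$ and are graded by the label $x$ at the left end of $C_4$. Lemma~\ref{lem:trunc} for $C_2$ gives
\begin{equation}\label{eq:fact}
\hat U_{h,I}=\Lambda_h\otimes u_h^{\otimes C_4}\otimes\Lambda'_h
\end{equation}
on the vectors that are paths on $C_2$. The map $\Lambda_h:\mathcal X_2\to\mathcal X_3$ is injective and sends the label $x$ to $hx$.

Every pair of end labels occurs on $C_4$. The factors in Eq.~\eqref{eq:fact} are therefore unique up to reciprocal constants that do not depend on the labels. Comparing with Lemma~\ref{lem:trunc} for $C_0$ and $C_1$ shows that $\Lambda_h\mathcal X_j\subset\mathcal X_{j+1}$ for $j=0,1$ as well.

By Eq.~\eqref{eq:group}, $(u_gu_h)^{\otimes C_4}=f_{g,h}(x)\overline{f_{g,h}(y)}\,u_{gh}^{\otimes C_4}$ on paths from $x$ to $y$. The group law of $\hat U_{h,I}$ and the uniqueness of the factors then give
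\[
\Lambda_g\Lambda_h=\beta(g,h)\,\overline{f_{g,h}(x)}\,\Lambda_{gh}
\]
on the vectors of $\mathcal X_1$ with label $x$, where $\beta(g,h)\neq0$ does not depend on $x$. Evaluating $\Lambda_g\Lambda_h\Lambda_k$ on $\mathcal X_0$ in two ways and using Eq.~\eqref{eq:cocycle}, we find
\[
\omega(g,h,k)=\frac{\beta(g,h)\,\beta(gh,k)}{\beta(h,k)\,\beta(g,hk)} .
\]
The same holds with $\beta/|\beta|$ in place of $\beta$. So $\omega$ is a coboundary on $H$, and Theorem~\ref{thm:main} is proved.

\section{Conclusions and outlook}\label{sec:out}

We have derived the local structure needed to gauge an MPO symmetry from its multiplication rules and its behavior under the adjoint. For finite groups this gives a complete criterion, valid also on constrained spaces: the $3$-cocycle is an obstruction to gauging, and it is the only one.

Theorem~\ref{thm:nf} also restricts which symmetries exist. A fusion ring with no unitary categorification has no realization as an MPO symmetry. If $O_e$ is the identity, all quantum dimensions $d_a$ are integers. Indeed, $\tr\,\ul K^L=(\dim\cH)^{b_0L}$ shows that the Perron vector of $\ul K$ can be chosen rational. The integer matrix $\ul W_a$ commutes with $\ul K$, so it multiplies this vector by a rational, hence integer, eigenvalue. These eigenvalues form a positive character of the fusion ring and therefore equal the $d_a$ \cite{EGNO}. This is the MPO counterpart of a theorem of Evans and Jones \cite{EJ}, and it needs none of the assumptions on defects made in Ref.~\cite{Inamura}.

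Some cases remain open. Our proof uses the adjoint relation in Eq.~\eqref{eq:sym}, so non-unitary representations still require hypotheses like those of Ref.~\cite{GK}. We have not treated fusion rules that involve lattice translations, and we have proved the converse only for groups. It would also be interesting to find the smallest block size and to look for a similar normal form in two dimensions.

\appendix

\section{Proof of the normal form}\label{app:nf}

We regroup twice. The first regrouping turns $\Ran O_e$ into a space of paths, and the second makes the tensors unitary.

\subsection{Growth of open MPOs}

We call a stack of finitely many tensors $T_a$ and $\bar T_a$ \emph{composite}. By (F1) its constituents are among the $T_c$. We write $\tau_X=\sum_iX^{ii}$, $\tau_a=\tau_{T_a}$, $\lambda_a=\lambda_{T_a}$ and $\lambda=\lambda_e$.

\begin{lemma}\label{lem:growth}
All $\lambda_a$ equal $\lambda$. The powers $(\tau_a/\lambda)^n$ tend to zero for $a\ne e$, and to a rank-one idempotent for $a=e$. For composite $X$, the sequences $\|X_{[n]}\|$ and $\lambda^{-n}\|X_{[n]}\|_2^2$ are bounded.
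\end{lemma}

\begin{proof}
The fusion algebra has finite dimension, so $O_a^\dagger O_a$ is annihilated by a nonzero polynomial independent of $L$. Hence $\|O_a\|$ is bounded, and $\|O_a\|_2\le\|O_a\|\|O_e\|_2$ gives $\lambda_a\le\lambda$.

We have $\tr\,\tau_c^L=\tr\,O_c=\tr\,O_e^\dagger O_c$ for all $L$. So $\tau_c$ has the same nonzero spectrum, with multiplicities, as $\sum_s\overline{T_e^s}\otimes T_c^s$, and (F2) gives the second claim. It follows that $\|O_a\|_2^2=\sum_cN_{\bar aa}^c\tr\,O_c=\lambda^L(1+o(1))$, so $\lambda_a=\lambda$.

By (F3), each entry of $T_{a,[n]}$ is obtained from $O_a$ by a fixed functional on a fixed number of extra sites. Hence $\|T_{a,[n]}\|$ is bounded, while $\lambda^{-n}\|T_{a,[n]}\|_2^2$ is bounded by (F2). Both bounds pass to stacks because $(XY)_{[n]}=X_{[n]}Y_{[n]}$.
\end{proof}

Let $X$ be any tensor and $\ell\ge\dim V$. Let $V^+$ be the span of the ranges of the words of length $\ell$, and $V^0$ their common kernel. Both subspaces are invariant and independent of $\ell$. The \emph{core} $X^\circ$ is the tensor induced on $V^+/(V^+\cap V^0)$. It has the same constituents as $X$, and no nonzero vector or covector of the core is annihilated by all long words.

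Let $\pi$ extend the quotient map from $V^+$ to $V$, and let $\iota$ be a section with values in $V^+$. For words $u,v$ of length at least $\ell$ and any word $w$,
\begin{equation}\label{eq:red}
\pi X^wX^v=(X^\circ)^w\pi X^v,\qquad X^uX^v=X^u\iota\pi X^v .
\end{equation}
For a single constituent these maps are the reductions of Ref.~\cite{MolnarSemi}. If $X$ is graded, so are $V^+$ and $V^0$, and we choose $\pi$ and $\iota$ graded. An intertwiner between graded tensors preserves the grading whenever its domain is spanned by the ranges of the letters, as is the case for a core.

\begin{lemma}\label{lem:exact}
Let $X$ be composite.
\begin{enumerate}
\item If the Ces\`aro means of $\lambda^{-n}\|X_{[n]}\ket v\|_2^2$ tend to zero, then $X_{[n]}\ket v=0$ for $n\ge\dim V$. The same holds for covectors.
\item The core of $X$ is similar to a direct sum of tensors $T_c$.
\end{enumerate}
\end{lemma}

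\begin{proof}
The vectors $v$ with this property form an invariant subspace. A constituent of the restriction would be some $T_c$, and the Ces\`aro means of $\lambda^{-n}\|T_{c,[n]}\|_2^2$ would tend to zero. This contradicts $\lambda_c=\lambda$. The restriction is therefore strictly triangular, which proves the first claim. The argument applies equally to covectors and to the core $Y=X^\circ$.

By Lemma~\ref{lem:growth} the map $\rho\mapsto\lambda^{-1}\sum_sY^s\rho Y^{s\dagger}$ and its adjoint have bounded powers. Their Ces\`aro limits, applied to the identity, are fixed points. These are positive definite by the first claim. After a similarity we thus have $\sum_sY^{s\dagger}Y^s=\lambda$ and $\sum_sY^s\rho Y^{s\dagger}=\lambda\rho$ with $\rho>0$. Let $p$ project orthogonally onto an invariant subspace and put $q=1-p$, so that $qY^sp=0$. Then
\[
\lambda\tr\,q\rho=\sum_s\tr\,qY^sq\rho qY^{s\dagger}=\lambda\tr\,q\rho-\sum_s\tr\,pY^sq\rho qY^{s\dagger},
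\]
which forces $pY^sq=0$. So $Y$ is a direct sum of irreducible tensors, and none of them is zero.
\end{proof}

\subsection{Moving the cut}

Let $T$ be a normal tensor on a site $\bigoplus_x\cH^l_x\otimes\cH^r_x$. Its letters are indexed by $(s,t)$, where $s=(\epsilon,\epsilon')$ is a pair of basis vectors of left halves and $t$ is a pair for the right halves. Set $T^{(s,t)}=0$ when the labels do not match. Define
\begin{equation}\label{eq:move}
V'_{xx'}=\overline{\cH^l_x}\otimes V\otimes\cH^l_{x'},\qquad
T_l^{(\epsilon,\epsilon')}v=\bar\epsilon\otimes v\otimes\epsilon',\qquad
T_r^t\,T_l^s=T^{(s,t)} ,
\end{equation}
where the last equation defines $T_r^t:V'\to V$. The graded tensor $T'^{(t,s)}=T_l^sT_r^t$ generates the same operator as $T$ on the regrouped chain.

\emph{The core of $T'$ is normal.} Indeed, the words of $T'$ are $T_l^sT^wT_r^t$. For every large length they span all maps into $\sum_s\Ran T_l^s$ that vanish on $\bigcap_t\ker T_r^t$. These two spaces are $V^+$ and $V^0$, so the words induce all endomorphisms of the core.

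\subsection{The support of the symmetry}

\begin{lemma}\label{lem:path}
There is a regrouping with $\ul K$ primitive after which the symmetry is generated by normal graded tensors and $T_e$ is the trivial tensor.
\end{lemma}

We use the structure theorem for quantum Markov states \cite{HJPW}: $I(A:C|B)=0$ if and only if $\cH_B=\bigoplus_x\cH^l_x\otimes\cH^r_x$ and the state is a direct sum of products of positive operators on $\cH_A\otimes\cH^l_x$ and $\cH^r_x\otimes\cH_C$. Ref.~\cite{MPDO} applied it in a similar way to matrix product density operators that saturate the area law. Here the Markov property has to be derived.

\begin{proof}
Block sites until $T=T_e$ is injective, and write $P=O_e$. The core of $TT$ is similar to $T$. Take $\ell$ as in Eq.~\eqref{eq:red} for this stack. For an operator $z$ on an arc, Eq.~\eqref{eq:red} reduces $PzP$ to a single layer of tensors $T$ outside the $\ell$-neighborhood of the arc. By (F3) there is a linear map $\Phi_z$ on the operators of that neighborhood such that
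\[
PzP=\Phi_z(P),\qquad Pzz'P=\Phi_z\Phi_{z'}(P),
\]
where the second identity holds when the two neighborhoods are disjoint.

Consider a ring of consecutive arcs $A,B,C,D$, where $A$ and $C$ are single sites and $B$ and $D$ have length $3\ell$. Let $z$ act on $A$ and $z'$ on $C$. Write $\Phi_z(\cdot)=\sum_jp_j(\cdot)q_j$, with $p_j,q_j$ supported within distance $\ell$ of $A$. Then
\begin{equation}\label{eq:PzP}
PzPz'P=\sum_jp_j\,\Phi_{q_j}\Phi_{z'}(P)=\Phi_{z'}\Big(\sum_jp_jPq_jP\Big)=\Phi_{z'}(PzP)=Pzz'P .
\end{equation}
Let $Q_A$ project onto the span of all $\Ran zP$, and $Q_C$ onto the span of all $\Ran z'P$. Both dominate $P$. The first acts trivially on $A$ and the second on $C$. By Eq.~\eqref{eq:PzP}, the ranges of $Q_A-P$ and $Q_C-P$ are orthogonal, so $P=Q_AQ_C=Q_CQ_A$.

As in Ref.~\cite{BV}, the matrix elements of $Q_C$ on $A$ and those of $Q_A$ on $C$ generate commuting $*$-algebras on $BD$. Hence $\cH_B\otimes\cH_D=\bigoplus_jE_j\otimes F_j$, and $P$ is a direct sum of products of an operator on $\cH_A\otimes E_j$ and one on $F_j\otimes\cH_C$. Cutting the MPO open at $A$ and $C$ gives
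\begin{equation}\label{eq:twocopy}
\bra\beta T_B\ket\alpha\otimes\bra\delta T_D\ket\gamma=\bigoplus_j\mathsf E^j_{\alpha\delta}\otimes\mathsf F^j_{\beta\gamma},
\end{equation}
where $T_B$ and $T_D$ are the open MPOs, $\alpha,\delta$ are the legs next to $A$, and $\beta,\gamma$ those next to $C$.

By Lemma~\ref{lem:growth}, $(\tau_e/\lambda)^n\to\ket{v_0}\bra{l_0}$. So $\sigma_n=\lambda^{-n}\bra{l_0}T_{[n]}\ket{v_0}$ is a limit of marginals of $P/\tr P$, and hence a state. Take one copy of $\sigma_{3\ell+2}$ on $A_1BC_1$ and another on $C_2DA_2$, where the $A_i$ and $C_i$ are single sites. By Eq.~\eqref{eq:twocopy} their product has the Markov form, so
\[
0=I(A_1A_2:C_1C_2|BD)=2\,I(A_1:C_1|B).
\]
Apply the structure theorem to the first copy, and remove $A_1$ and $C_1$ by injectivity. We obtain $\cH_B=\bigoplus_x\cH^l_x\otimes\cH^r_x$ and
\[
\bra\beta T_B\ket\alpha=\bigoplus_x\mathsf L^x_\alpha\otimes\mathsf R^x_\beta .
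\]
On $3\ell L$ sites, $P$ is therefore the direct sum over label sequences of $\bigotimes_i\theta_{x_ix_{i+1}}$, where $\theta_{xy}=\sum_\beta\mathsf R_\beta^x\otimes\mathsf L^y_\beta$. With $K_{xy}=\Ran\theta_{xy}$ we get $\Ran P=\cK_L$. Discard the labels and the spaces $K_{xy}$ that lie on no closed path.

Since $O_a=PO_aP$, (F3) shows that the blocked $T_a$ involves only the remaining labels. Replace it by the core of the tensor $T_a'$ of Eq.~\eqref{eq:move}. This core is normal and graded, and it is supported on $K$ for the same reason. The new tensors generate the same operators, so they again form an MPO symmetry.

The trivial tensor also generates $P$. It is a direct sum of irreducible tensors, one for each strongly connected component of the graph $\ul K$. By (F1) it is similar to the new $T_e$. It is thus normal, and $\ul K$ is primitive.
\end{proof}

From now on the $T_a$ are the tensors of Lemma~\ref{lem:path}. Lemmas~\ref{lem:growth} and~\ref{lem:exact} apply to them, and $\lambda$ is now the Perron eigenvalue of $\ul K$. Let $\mu$ and $\nu$ be positive left and right Perron vectors.

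\subsection{The algebra at a cut}

Let $\fA_n$ be the algebra of operators on $K^{\bt n}$ that preserve the rightmost label. We identify $z\in\fA_n$ with $z\bt1\in\fA_{n+1}$.

Let $X$ be composite and let $\phi$ be a covector supported on $\bigoplus_yV_{yy}$, so that $z_n=\bra\phi X_{[n]}\ket v$ lies in $\fA_n$. We call $\phi$ a \emph{cap} if, for every $v$, we have $z_{n+1}=z_n\bt1$ for all large $n$. We then write $z(\phi,v)$ for the common value.

\begin{lemma}\label{lem:cap}
Suppose $\bra l\tau_X=\lambda\bra l$. Then $l$ is supported on $\bigoplus_yV_{yy}$, and dividing its components by $\nu_y$ gives a cap $\phi$.
\end{lemma}

\begin{proof}
The first claim holds because each $X^{ii}$ is supported on some $V_{xx}$. Let $\nu$ also denote multiplication by $\nu_y$, where $y$ is the rightmost label. The inner products $\lambda^{-n}\tr(z^\dagger z'\nu)$ on the $\fA_n$ are compatible with the inclusions. The orthogonal projection from $\fA_{n+1}$ onto $\fA_n$ is $z\mapsto\lambda^{-1}\tr_{n+1}(z\nu)\,\nu^{-1}$, and it maps $z_{n+1}$ to $z_n$.

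The increments $z_{n+1}-z_n$ are therefore mutually orthogonal. The $z_n$ are bounded by Lemma~\ref{lem:growth}, so the increments tend to zero. On the other hand,
\[
z_{n+1}-z_n\bt1=\sum_{ij}\bra{\phi^{ij}}X_{[n]}\ket v\otimes\ket i\bra j,\qquad
\bra{\phi^{ij}}=\bra\phi X^{ij}-\delta_{ij}\bra{\phi_{x(i)}},
\]
where $x(i)$ is the left label of $i$ and $\phi_x$ is the component of $\phi$ on $V_{xx}$. The covectors $\phi^{ij}$ do not depend on $n$ or $v$. By Lemma~\ref{lem:exact} the increments vanish for $n\ge\dim V$.
\end{proof}

Apply this to $\bar TT$ with $T=T_c$. By (F2) there is a positive definite $l$ with $\sum_sT^{s\dagger}lT^s=\lambda l$, and this equation shows that $l$ preserves the grading. We obtain a positive definite graded matrix $\gamma$ such that, for large $n$,
\begin{equation}\label{eq:gram}
T_{[n+1]}^\dagger\gamma\,T_{[n+1]}=\big(T_{[n]}^\dagger\gamma\,T_{[n]}\big)\bt1 .
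\end{equation}
This plays the role of the simple-tensor identities of MPUs \cite{MPU}. The mirror image of the argument, applied to $T\bar T$, gives $\gamma'>0$ with $T_{[n+1]}\gamma'T_{[n+1]}^\dagger=1\bt(T_{[n]}\gamma'T_{[n]}^\dagger)$. Taking ranges, for large $n$,
\begin{equation}\label{eq:range}
\Ran T_{[n+1]}=K\bt\Ran T_{[n]} .
\end{equation}

The support of $z(\phi,v)$ could grow with the number of layers of $X$. The central step of the proof is that it does not.

\begin{lemma}\label{lem:bounded}
There is an $r$ such that $z(\phi,v)\in\fA_r$ for all composite $X$, all caps $\phi$ and all $v$.
\end{lemma}

\begin{proof}
By (F1), $\bar T_a$ is similar to $T_{\bar a}$, so it suffices to treat stacks of the $T_a$. Choose $\ell$ such that Eq.~\eqref{eq:red} holds for all stacks $T_aT_b$ and Eq.~\eqref{eq:range} holds for all $T_c$ and $n\ge\ell$. Put $r=2\ell$.

By Lemma~\ref{lem:exact} the core of $T_aT_b$ is a direct sum of tensors $T_{c_j}$. Let $\pi_j$ and $\iota_j$ be the corresponding components of $\pi$ and $\iota$. Equation~\eqref{eq:red} gives
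\[
\pi_j(T_aT_b)_{[r]}=T_{c_j,[\ell+1,r]}\,\pi_j(T_aT_b)_{[\ell]} .
\]
The range of this operator lies in $K^{\bt\ell}\bt\Ran T_{c_j,[\ell]}$, which equals $\Ran T_{c_j,[r]}$ by Eq.~\eqref{eq:range}. So the operator equals $T_{c_j,[r]}F_j$ for some $F_j$ that acts on the virtual leg and the first $r$ sites. Using Eq.~\eqref{eq:red} again, for all $n\ge r$,
\begin{equation}\label{eq:onesided}
(T_aT_b)_{[n+\ell]}=\sum_j(T_aT_b)_{[n+1,n+\ell]}\,\iota_j\;T_{c_j,[n]}\,F_j .
\end{equation}

We claim that every stack $X$ has a finite expansion
\begin{equation}\label{eq:expansion}
X_{[n+m]}=\sum_jY_j\,T_{c_j,[n]}\,F_j\qquad(n\ge r).
\end{equation}
Here $m$ depends on $X$. Besides the virtual leg, $Y_j$ acts on the last $m$ sites and $F_j$ on the first $r$, and neither depends on $n$. The claim is trivial for one layer. If it holds for $X$, then
\[
(T_aX)_{[n+\ell+m]}=\sum_jT_{a,[n+\ell+1,n+\ell+m]}\,Y_j\,(T_aT_{c_j})_{[n+\ell]}\,F_j .
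\]
Inserting Eq.~\eqref{eq:onesided} proves it for $T_aX$. The number $m$ grows by $\ell$, but the new $F$'s are products of operators on the same $r$ sites.

Let $z=z(\phi,v)\in\fA_s$ with $s>r$. Take the matrix element of Eq.~\eqref{eq:expansion} between $\phi$ and $v$, multiply by $\nu$ and trace out all sites beyond $s$. For large $n$ this gives
\[
z\nu=\sum_j\bra{y_j}(\tau_{c_j}/\lambda)^{n-s}\,T_{c_j,[s]}F_j\ket v
\]
with fixed covectors $y_j$. As $n\to\infty$ only the terms with $c_j=e$ survive, and for them $\bra{y_j}(\tau_e/\lambda)^{n-s}$ tends to a multiple of $\sum_y\nu_y\bra y$. Since $T_e$ is trivial, it follows that $z=\Pi_s\tilde z$, where $\Pi_s$ projects onto $K^{\bt s}$ and $\tilde z$ acts on the first $r$ sites. Hence $z=z\Pi_s=\Pi_s\tilde z\Pi_s$. This compression keeps the part of $\Pi_r\tilde z\Pi_r$ that preserves the rightmost label, so $z\in\fA_r$.
\end{proof}

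Let $\fB\subset\fA_r$ be the span of all $z(\phi,v)$. Tensor products of caps are caps of the stacked tensor, and conjugates of caps are caps of the conjugate tensor. So $\fB$ is a $*$-algebra. The trivial tensor shows that it contains the projectors onto the values of the leftmost label, and hence the identity.

We need one more closure property. For $T=T_c$, $z\in\fB$ and large $n$,
\begin{equation}\label{eq:closure}
\bra v\,T_{[n]}^\dagger(\gamma\otimes z)\,T_{[n]}\ket{v'}\ \text{ lies in $\fB$ and does not depend on $n$.}
\end{equation}
Since $z$ acts on the first $r$ sites, the operator between $v$ and $v'$ equals $T_{[r]}^\dagger\big(z\otimes T_{[r+1,n]}^\dagger\gamma\,T_{[r+1,n]}\big)T_{[r]}$. It becomes independent of $n$ by Eq.~\eqref{eq:gram}. For a cap $\phi$ of $X$, this says that $\gamma$ on the outer legs and $\phi$ on the middle leg form a cap of $\bar TXT$. That proves Eq.~\eqref{eq:closure}.

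\subsection{Unitarity}

Decompose $K^{\bt r}=\bigoplus_{x\in M'}E_x\otimes F_x$, with nonzero factors, so that $\fB=\bigoplus_x\End(E_x)\otimes1$. The projectors onto the leftmost label lie in $\fB$, and those onto the rightmost label commute with it. So $E_x$ is graded by the former and $F_x$ by the latter, that is, $K^{\bt r}=E\bt F$. We group $r+1$ sites and cut between $E$ and $F$. The new site is
\[
K'=F\bt K\bt E .
\]
Its dimension matrix has the strictly positive left and right eigenvectors $\mu\ul E$ and $\ul F\nu$, both with eigenvalue $\lambda^{r+1}$. Together with Lemma~\ref{lem:path} this is a single regrouping of the original chain, with half blocks $\bigoplus_p\cH^l_p\otimes E_{px}$ and $\bigoplus_pF_{xp}\otimes\cH^r_p$.

Fix $T=T_a$, and let $T'$ be the tensor obtained from $T_{[r+1]}$ by Eq.~\eqref{eq:move}, with left halves $E_x$. For $w=\bar\epsilon\otimes v\otimes\epsilon'\in V'_{xx'}$ define the MPO to the right of the new cut,
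\[
Z_n(w)=\bra\epsilon\,T_{[n]}\,\ket v\ket{\epsilon'}:\ F\bt K^{\bt(n-r)}\to F\bt K^{\bt(n-r)}\bt V ,
\]
and extend $Z_n$ linearly. This operator takes the left label $x'$ to $x$. By the definition of $T'$,
\begin{equation}\label{eq:rec}
Z_{n+r+1}(w)=\sum_{ij}\ket i\bra j\otimes Z_n(T'^{ij}w).
\end{equation}

For $\epsilon,\epsilon_1\in E_x$ the operator $\ket\epsilon\bra{\epsilon_1}\otimes1$ lies in $\fB$. By Eq.~\eqref{eq:closure}, $Z_n(w)^\dagger\gamma Z_n(w_1)$ is thus a matrix element, between two vectors of $E$, of a fixed element of $\fB$. Such a matrix element is a scalar on $F_{x'}$. For large $n$ and homogeneous $w\in V'_{xx'}$ and $w_1$ we therefore have
\begin{equation}\label{eq:form}
Z_n(w)^\dagger\gamma\,Z_n(w_1)=(w,w_1)\,p_{x'} ,
\end{equation}
where $p_{x'}\ne0$ projects onto the left label $x'$. The form $(\cdot,\cdot)$ is positive semidefinite and independent of $n$. Distinct graded components are orthogonal, and the null space is $\ker Z_n$.

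Let $W$ be the quotient Hilbert space. By Eq.~\eqref{eq:rec} the null space is invariant, so $T'$ induces a graded tensor $S$ on $W$. The same equation shows that $S$ is supported on $K'$. Inserting Eq.~\eqref{eq:rec} into Eq.~\eqref{eq:form} gives
\[
\sum_i(S^{ij}w,S^{ij_1}w_1)=\delta_{jj_1}(w,w_1)
\]
whenever $w\otimes j$ and $w_1\otimes j_1$ have matching labels. So $S:W\bt K'\to K'\bt W$ is an isometry.

\begin{lemma}\label{lem:unitary}
An isometric graded tensor $S$ on the site $K'$ is unitary, and it is an orthogonal direct sum of nonzero irreducible unitary graded tensors. Intertwiners between such tensors preserve the grading, and their adjoints are intertwiners.
\end{lemma}

\begin{proof}
Isometry implies that $\ul{K'}\,\ul W-\ul W\,\ul{K'}$ has nonnegative entries. This matrix vanishes between the two strictly positive eigenvectors of $\ul{K'}$, so it is zero and $S$ is onto.

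No nonzero vector is annihilated by all letters. A minimal invariant subspace $W_0$ is therefore spanned by its images under the letters, and hence graded. The restriction of $S$ to $W_0$ is isometric, so it is unitary by the same count. Thus $W_0^\perp$ is invariant, and the decomposition follows by induction.

In particular $W$ is spanned by the ranges of the letters, so intertwiners are graded. Finally, $(1\bt t)S=S_1(t\bt1)$ with $S$ and $S_1$ unitary implies $(1\bt t^\dagger)S_1=S(t^\dagger\bt1)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:nf}. Write $S_a$ and $W_a$ for the objects obtained from $T_a$. The tensor $T_a'$ has a single constituent, which is normal. Its quotient $S_a$ is nonzero, since $T_{a,[n]}\ne0$, and is a direct sum of constituents by Lemma~\ref{lem:unitary}. So $S_a$ is that constituent: it is normal and generates $O_a$.

The trivial tensor on $K'$ and the stacks $S_aS_b$ are unitary. By Lemma~\ref{lem:unitary} and (F1) they are similar to $S_e$ and to $\bigoplus_cS_c^{\oplus N_{ab}^c}$ respectively. The polar decomposition makes these similarities unitary. In particular the trivial tensor is normal, so $\ul{K'}$ is primitive. This proves items 1--3 and shows that $\mathcal C$ is a semisimple C$^*$ tensor category with simple unit.

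It remains to find duals. Grade the conjugate space by $(\bar W_a)_{yx}=\overline{(W_a)_{xy}}$, and consider
\[
\bar W_a\bt W_a\to\mathbf1,\quad\bar w\otimes w_1\mapsto(w,w_1)\ket y,\qquad\qquad
\mathbf 1\to W_a\bt\bar W_a,\quad\ket x\mapsto\sum_ww\otimes\bar w .
\]
In the first map $y$ is the right label of $w$. In the second, $w$ runs over a homogeneous orthonormal basis of $\bigoplus_y(W_a)_{xy}$. The first map intertwines $\bar S_aS_a$ with the trivial tensor because $S_a^\dagger S_a=1$. The second intertwines the trivial tensor with $S_a\bar S_a$ because $S_aS_a^\dagger=1$. They satisfy the zigzag identities by completeness of the basis. By (F1), $\bar S_a$ is similar to $S_{\bar a}$, so $S_{\bar a}$ is a dual of $S_a$. Taking adjoints gives the dual on the other side. This proves item 4. \qed

\section{MPO fusion category symmetries}\label{app:cat}

Let an arbitrary MPO symmetry be given in the normal form of Theorem~\ref{thm:nf}. A \emph{Q-system} in $\mathcal C$ is a tensor $S_A=\bigoplus_aS_a^{\oplus n_a}$ on a space $A$ with two intertwiners, an associative product $m:A\bt A\to A$ and a unit $\eta:\mathbf 1\to A$, such that
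\begin{equation}\label{eq:Q}
mm^\dagger=1,\qquad(m\bt1)(1\bt m^\dagger)=m^\dagger m=(1\bt m)(m^\dagger\bt1).
\end{equation}
A non-anomalous subgroup gives one with $m=|H|^{-1/2}\bigoplus_{g,h}m_{g,h}$. Following Ref.~\cite{VDC}, insert $A$ at every cut and define on $A\bt K\bt A$
\[
\cP_i=(1\bt1\bt m)(1\bt S_A\bt1)(m^\dagger\bt1\bt1).
\]
Let $J$ insert $\eta$ at every cut, and put $\cG=\prod_i\cP_i\,J$. The construction is that of Ref.~\cite{VDC}. What is new is that it applies under Eq.~\eqref{eq:sym} alone. We include the short verification.

\begin{theorem}\label{thm:cat}
For every MPO symmetry, every Q-system in its category and $L\ge3$, the $\cP_i$ are commuting orthogonal projectors, $\cG$ is an MPO, and $\cG^\dagger\cG=\sum_an_aO_a$. For local operators that commute with the $O_a$, Eq.~\eqref{eq:Gamma} defines a $*$-homomorphism with $[\Gamma[O],\cP_i]=0$ and $\Gamma[O]\cG=\cG O$.
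\end{theorem}

\begin{proof}
Since $m$ and $m^\dagger$ are intertwiners, the unitary $\Theta$ takes $\cP_i$ to $(1\bt m)(m^\dagger\bt1)=m^\dagger m$ on two adjacent factors $A$. This is an orthogonal projector. For neighbors, Eq.~\eqref{eq:Q} gives
\[
(m^\dagger m\bt1)(1\bt m^\dagger m)=(m^\dagger\bt1)\,m^\dagger m\,(1\bt m),
\]
which is self-adjoint by associativity. So the projectors commute.

In $\cG$, each gauge field starts as $\eta$ and is acted on by $m$ from the left site and by $m^\dagger$ from the right site. By Eq.~\eqref{eq:Q} the order does not matter, and the unit law reduces the result to $m^\dagger$. Thus $\cG$ is the MPO in which $m^\dagger$ and $S_A$ alternate. Since $(\eta^\dagger\bt1)m^\dagger=1$, we get $\cG^\dagger\cG=J^\dagger\cG=O_{S_A}=\sum_an_aO_a$.

A local operator that commutes with the $O_a$ on a long chain satisfies Eq.~\eqref{eq:pull} by (F3). The argument after Eq.~\eqref{eq:Gamma} then applies, with $\Gamma[O]J=JO$ because $\eta$ is an intertwiner.
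\end{proof}

On symmetric states, $O_a\ket\psi=d_a\ket\psi$, the map $\cG$ is therefore an isometry times $(\sum_an_ad_a)^{1/2}$. Being an MPO, it takes matrix product states to matrix product states.

\end{document}
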